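\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{proposition}[theorem]{PROPOSITION}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\dbar}{\overline\partial}
\newcommand{\oM}{\overline M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf MEROMORPHIC EXTENDIBILITY AND THE\\ WINDING NUMBERS OF $f+Q$ AND $Pf+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $M$ be the unit disc or, more generally, a finite Riemann surface, and let $A(M)$ consist of the functions continuous on $\oM$ and holomorphic on $M$. We prove that a continuous function $f$ on $bM$ has a meromorphic extension with at most $N$ poles if and only if every zero-free function $f+Q$, $Q\in A(M)$, has winding number at least $-N$. The same holds with $Pf+1$, $P\in A(M)$, in place of $f+Q$. The first statement answers a question of Globevnik; it was known on the disc for H\"older functions of exponent greater than $1/2$. The second proves a conjecture of Globevnik.
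\end{abstract}

\section{Introduction and the main result}

Let $M$ be a finite Riemann surface. By this we mean a relatively compact domain in an open Riemann surface $X$, bounded by finitely many pairwise disjoint real analytic simple closed curves and lying on one side of each of them. The basic example is the open unit disc $\Delta$. Write $A(M)$ for the algebra of functions continuous on $\oM$ and holomorphic on $M$. A continuous function $f$ on $bM$ \emph{extends holomorphically} through $M$ if it is the restriction of a function in $A(M)$. It \emph{extends meromorphically} if it is the restriction of a continuous map $\oM\to\overline\C=\C\cup\{\infty\}$ that is meromorphic on $M$. Zeros and poles are counted with multiplicity. For a continuous zero-free function $\varphi$ on $bM$, the winding number $\W(\varphi)$ is the change of its argument along the positively oriented boundary, divided by $2\pi$.

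If $f$ extends meromorphically with at most $N$ poles, then so does $Pf+Q$ for all $P,Q\in A(M)$, and the argument principle bounds its winding number from below by $-N$. Globevnik proved the converse, first for the disc [G4] and then in general [G5].

\setcounter{theorem}{-1}
\begin{theorem}[{[G4, G5]}]
Let $f\in C(bM)$ and let $N\ge0$ be an integer. If $\W(Pf+Q)\ge-N$ for all $P,Q\in A(M)$ for which $Pf+Q$ has no zero on $bM$, then $f$ extends meromorphically through $M$ with at most $N$ poles.
\end{theorem}

It is natural to try to dispense with one of the two free functions. For $N=0$ one may take $P\equiv1$ on the disc [G2, K] and on finitely connected plane domains [G1]; the result for surfaces in [G3] uses both $P$ and $Q$. Whether $P\equiv1$ suffices for $N\ge1$ is Question 6.2 of [G4], and the question is repeated for plane domains in [G5]. The best answer known to us is due to Raghupathi and Yattselev [RY]: it does suffice if $M=\Delta$ and $f$ is H\"older continuous of exponent greater than $1/2$. In the other direction, Globevnik conjectured that one may take $Q\equiv1$ when $M=\Delta$ and $N=0$ [G6, Conjecture 1.2]. Using [RY], he proved this for zero-free functions in the same H\"older classes and, for every $N$, for $C^\infty$ functions with finitely many zeros, all of finite order.

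We settle both problems for all continuous functions and all finite Riemann surfaces.

\begin{theorem}\label{main}
Let $f\in C(bM)$ and let $N\ge0$ be an integer. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $f$ extends meromorphically through $M$ with at most $N$ poles.
\item[\rm(ii)] $\W(f+Q)\ge-N$ for every $Q\in A(M)$ for which $f+Q$ has no zero on $bM$.
\item[\rm(iii)] $\W(Pf+1)\ge-N$ for every $P\in A(M)$ for which $Pf+1$ has no zero on $bM$.
\end{enumerate}
\end{theorem}

The winding number is stable under small perturbations, so $P$ and $Q$ may be restricted to any dense subset of $A(M)$. On the disc they may be polynomials. By conformal mapping, the theorem also covers plane domains bounded by finitely many pairwise disjoint Jordan curves.

The whole theorem follows from one special case.

\begin{theorem}\label{core}
Let $f\in C(bM)$. If $\W(1+Pf)\ge0$ for every $P\in A(M)$ for which $1+Pf$ has no zero on $bM$, then $f$ extends holomorphically through $M$.
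\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{core}]
We have seen that (i) implies (ii) and (iii). For the converses we divide by a function of least winding number, as in [G5].

Assume (ii). Zero-free functions $f+Q$ exist, since $Q$ may be a large constant. Let $\phi=f+Q_0$ be one of least winding number. Then
$\W(1+P/\phi)=\W(f+Q_0+P)-\W(\phi)\ge0$ whenever the left side is defined. So $1/\phi$ extends to some $G\in A(M)$. This function has $-\W(\phi)\le N$ zeros, and $f=1/G-Q_0$.

Assume (iii), and let $\phi=P_0f+1$ have least winding number. In the same way $\W(1+Pf/\phi)\ge0$, so $f/\phi$ extends to some $F\in A(M)$. Then $G=1-P_0F$ extends $1/\phi$ and has at most $N$ zeros, and $f=F/G$.
\end{proof}

To prove Theorem \ref{core} we continue $1/f$ analytically. In Section 3 we show that if the Cauchy transform of a measure $\mu$ does not continue across a small disc, then $(e^U-1)\mu$ can be made to act almost like a prescribed point mass, with $U$ small away from that disc. In Section 4 such a point mass on $bM$ produces a negative winding number. In Section 5 a point mass inside $M$ allows the test function $P$ to have a pole, and this cannot be repeated indefinitely. The proof is completed in Section 6. None of the extendibility theorems quoted above is used.

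\section{The Cauchy kernel and approximation}

We begin with standard facts about open Riemann surfaces; see [BS, FFW, F]. After deleting finitely many points from $X$, we may assume that no component of $X\setminus\oM$ is relatively compact.

There is a Cauchy kernel $\omega(z,\zeta)$ on $X\times X$. It is a function of $z$ and a $(1,0)$-form in $\zeta$, it is holomorphic off the diagonal, and near the diagonal, in any local coordinate,
\[
\omega(z,\zeta)=\Bigl(\frac1{\zeta-z}+\text{a holomorphic function}\Bigr)d\zeta .
\]
Once a coordinate for $\zeta$ is chosen we write $\omega=\omega_0(z,\zeta)\,d\zeta$. If $\alpha$ is a bounded measurable $(0,1)$-form with compact support, then
\[
T\alpha(z)=\frac1{2\pi i}\int\omega(z,\zeta)\wedge\alpha(\zeta)
\]
is continuous and $\dbar T\alpha=\alpha$. For forms supported in a fixed compact set, $|T\alpha|\le C\sup|\alpha|$ on any fixed compact set. Forms given only on $\oM$ are extended by zero. On the disc one may take $X=\C$ and $\omega=d\zeta/(\zeta-z)$.

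By the Weierstrass theorem, any finite set with multiplicities is the zero set of a function in $\cO(X)$. By the Runge theorem, a function holomorphic near a compact set $L$ is a uniform limit on $L$ of functions in $\cO(X)$, provided no component of $X\setminus L$ is relatively compact. This condition holds if $L\subset\oM$ and every component of $\oM\setminus L$ meets $bM$.

Let $\F$ be the class of functions that satisfy the hypothesis of Theorem \ref{core}. For $f\in C(bM)$, let $\E(f)$ be the closure in $C(bM)$ of
\[
\{e^U+Yf:\ U,Y\in A(M)\}.
\]
Since $e^U+Yf=e^U(1+e^{-U}Yf)$ and $\W(e^U)=0$, we have
\begin{equation}\label{E}
\W(\Phi)\ge0\qquad\text{if }f\in\F\text{ and }\Phi\in\E(f)\text{ has no zero.}
\end{equation}

\begin{lemma}\label{finite}
Let $f\in C(bM)$, $f\not\equiv0$. Let $h\in\cO(X)$ have a simple zero at $p\in M$ and no other zero. Then $f/h^n\notin\F$ for some $n\ge0$.
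\end{lemma}

\begin{proof}
The space $\bigcup_n h^{-n}A(M)$ is dense in $C(bM)$. Indeed, suppose that a measure $\nu$ on $bM$ annihilates it. The form $\tilde\nu(\zeta)=\int\omega(z,\zeta)\,d\nu(z)$ is holomorphic off $bM$. It vanishes outside $\oM$ and vanishes to infinite order at $p$, so it is zero almost everywhere. If $\varphi$ is smooth with compact support, then $\varphi-T\dbar\varphi\in\cO(X)$, and Fubini's theorem gives
\[
\int\varphi\,d\nu=\int T\dbar\varphi\,d\nu=\frac1{2\pi i}\int\tilde\nu\wedge\dbar\varphi=0 .
\]
Thus $\nu=0$.

Now choose a continuous function $\varphi$, supported on an arc where $f\ne0$, such that $1+\varphi f$ has no zero and has winding number $-1$. Approximating $\varphi$ by a function $P/h^n$ proves the lemma.
\end{proof}

\section{Exponentials with prescribed moments}

Fix distinct points $b_1,\dots,b_m\in\C$ with $|b_i|\le1/8$, and a number $0<\kappa<1/8$. For $r>0$ put
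\[
B_r=\bigcup_{i=1}^m\{|z-rb_i|<r\kappa\}.
\]
Let $\mu$ be a complex measure on $\{|z|\le2r\}\setminus B_r$, with Cauchy transform $\hat\mu(z)=\int(\zeta-z)^{-1}d\mu(\zeta)$. We call $\mu$ \emph{obstructed at scale $r$} if no holomorphic function on $\{|z|<r/4\}$ agrees with $\hat\mu$ near all the points $rb_1,\dots,rb_m$.

The essential point of the next lemma is that $C$ depends on neither $\mu$ nor $\delta$.

\begin{lemma}\label{key}
For each $0<\varepsilon<1$ there is a constant $C=C(m,\kappa,\varepsilon)$ with the following property. If $\mu$ is obstructed at scale $1$ and $\delta>0$, then there is a function $u$, holomorphic near $K=\overline\C\setminus B_1$, such that $|u|\le\delta$ for $|z|\ge2$ and
\begin{equation}\label{mom}
\Bigl|\int(e^u-1)\,d\mu-1\Bigr|\le\varepsilon,\qquad
\Bigl|\int(e^u-1)z^j\,d\mu\Bigr|\le C\,3^j\quad(j\ge0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Spaces of rational functions.} Put $q(z)=(z-b_1)\cdots(z-b_m)$. Let $\cH_n$ be the $mn$-dimensional space of functions $\eta=S/q^n$, where $S$ is a polynomial of degree less than $mn$. Each $\eta\in\cH_n$ has an expansion $\sum_{s\ge1}\eta_sz^{-s}$ for $|z|\ge1$. We give $\cH_n$ the $L^2$ norm of the unit circle, $\|\eta\|^2=\sum|\eta_s|^2$.

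For $|z|\ge2$ we have $|\eta(z)|\le\|\eta\|$. For $z\in K$ with $|z|\le2$ we have $|S(z)|\le2^{mn}\|S\|\le(9/4)^{mn}\|\eta\|$ and $|q(z)|\ge\kappa^m$. Therefore
\begin{equation}\label{sup}
\sup_K|\eta|\le2^{-n}\Lambda\,\|\eta\|,\qquad\text{where }\Lambda=(6/\kappa)^{mn}.
\end{equation}

Let $R_n$ be the norm of the functional $\eta\mapsto\int\eta\,d\mu$ on $\cH_n$. We claim that $R_n>2^n$ for infinitely many $n$. For $\zeta$ near any $b_i$,
\[
\frac1{z-\zeta}=\sum_{n\ge1}\frac{q(z)-q(\zeta)}{z-\zeta}\,\frac{q(\zeta)^{n-1}}{q(z)^n}
\]
uniformly for $z$ in the support of $\mu$. The $n$-th term is a polynomial in $\zeta$. As a function of $z$ it lies in $\cH_n$, and its norm is $O((3/7)^n)$ uniformly for $|\zeta|\le1/4$. If the claim failed, termwise integration would give a series converging uniformly on $\{|\zeta|\le1/4\}$ whose sum equals $\hat\mu$ near every $b_i$. This is excluded because $\mu$ is obstructed.

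From now on $n$ satisfies $R_n>2^n$ and is sufficiently large in terms of $m,\kappa,\varepsilon,\delta$ and $\|\mu\|$.

\medskip\noindent\emph{Step 2. The derivative of the first moment controls the others.} For $u\in\cH_n$ put
\[
F_j(u)=\int(e^u-1)z^j\,d\mu,\qquad \Gamma(u)=\|dF_0(u)\|,\qquad H(u)=\sum_{j\ge0}9^{-j}|F_j(u)|^2 .
\]
The $F_j$ are entire functions on $\cH_n$, with $dF_j(u)\eta=\int e^u\eta\,z^j\,d\mu$. In particular $\Gamma(0)=R_n$. Since $|z|\le2$ on the support of $\mu$, the series for $H$ converges locally uniformly together with its derivatives.

The backward shift $\tau\eta=z\eta-\eta_1$ maps $\cH_n$ into itself and does not increase the norm. Moreover
\[
z^j\eta=\tau^j\eta+\sum_{s=1}^j\eta_sz^{j-s}.
\]
Put $I_i=\int e^uz^i\,d\mu$, so that $|I_i|\le|F_i|+2^i\|\mu\|$. Multiplying the last identity by $e^u$ and integrating, we get
\begin{equation}\label{dF}
\|dF_j\|\le\Gamma+\Bigl(\sum_{i<j}|I_i|^2\Bigr)^{1/2}\le\Gamma+3^j\bigl(\sqrt H+\|\mu\|\bigr).
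\end{equation}
Let $\cL=\sum_k\partial^2/\partial w_k\partial\overline w_k$, where the $w_k$ are orthonormal coordinates on $\cH_n$. The first inequality in \eqref{dF} gives
\begin{equation}\label{LH}
\cL H=\sum_j9^{-j}\|dF_j\|^2\le\frac94\,\Gamma^2+\frac14\sum_i9^{-i}|I_i|^2\le3\Gamma^2+H+\|\mu\|^2 .
\end{equation}

\medskip\noindent\emph{Step 3. An extremal problem.} Define the following constants, which depend only on $m,\kappa,\varepsilon$:
\[
a=2\Bigl(1+\log\frac1\varepsilon\Bigr),\qquad C_0=\frac{m\log(6/\kappa)}{\log2},\qquad
C_1=aC_0+1+\log\frac1\varepsilon,\qquad\gamma=\frac{\varepsilon e^{-3C_1}}{16}.
\]
Then $\log\Lambda\le C_0\log R_n$. Consider the function
\[
\Psi=a\,\frac{\log\Gamma}{\log R_n}+\frac\varepsilon{|F_0-1|}-\log|F_0-1|-\gamma H-\frac{4C_1}{\delta^2}\|u\|^2
\]
on the closed set
\[
D=\{u\in\cH_n:\ |F_0(u)-1|\ge\varepsilon,\ \Gamma(u)\le\Lambda\}.
\]
By \eqref{sup}, $R_n\le2^{-n}\Lambda\|\mu\|\le\Lambda$. So $0\in D$, and $\Psi(0)=a+\varepsilon$. On $D$ the first three terms of $\Psi$ are at most $aC_0$, $1$ and $\log(1/\varepsilon)$ respectively. Hence the upper semicontinuous function $\Psi$ attains its maximum over $D$ at some point $u_0$. From $\Psi(u_0)\ge a$ we read off that, at $u_0$,
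\begin{equation}\label{at}
\gamma H\le C_1,\qquad\|u_0\|\le\frac\delta2,\qquad|F_0-1|\le e^{C_1},\qquad a\,\frac{\log\Gamma}{\log R_n}\ge\frac a2 .
\end{equation}
The last inequality says that $\Gamma(u_0)^2\ge R_n>2^n$.

Near $u_0$ the function $\log\Gamma$ is smooth and plurisubharmonic, $\log|F_0-1|$ is pluriharmonic, and $\cL|F_0-1|^{-1}=\frac14|F_0-1|^{-3}\Gamma^2$. By \eqref{LH} and \eqref{at}, at $u_0$ we have
\begin{align*}
\cL\Psi&\ge4\gamma\Gamma^2-\gamma\bigl(3\Gamma^2+H+\|\mu\|^2\bigr)-4C_1mn/\delta^2\\
&\ge\gamma\,2^n-C_1-\gamma\|\mu\|^2-4C_1mn/\delta^2>0 .
\end{align*}
So $u_0$ is not an interior point of $D$. Either $|F_0(u_0)-1|=\varepsilon$ or $\Gamma(u_0)=\Lambda$.

\medskip\noindent\emph{Step 4. The two cases.} In the first case $u=u_0$ satisfies \eqref{mom} with $C=\sqrt{C_1/\gamma}$, and $|u|\le\delta/2$ for $|z|\ge2$.

In the second case choose $\eta\in\cH_n$ with
\[
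dF_0(u_0)\eta=1-F_0(u_0),\qquad\|\eta\|\le e^{C_1}/\Lambda .
\]
By \eqref{sup}, $|\eta|\le2^{-n}e^{C_1}\le\min(1/2,\delta/4)$ on $K$. So $u=u_0+\log(1+\eta)$ is holomorphic near $K$, and $|u|\le\delta$ for $|z|\ge2$. Since $e^u=e^{u_0}(1+\eta)$,
\[
\int(e^u-1)z^j\,d\mu=F_j(u_0)+dF_j(u_0)\eta .
\]
This equals $1$ for $j=0$. For large $n$ we have $\sqrt{C_1/\gamma}+\|\mu\|\le\Lambda$, so \eqref{dF} and \eqref{at} give $|dF_j(u_0)\eta|\le2e^{C_1}3^j$. Thus $C=\sqrt{C_1/\gamma}+2e^{C_1}$ works in both cases.
\end{proof}

We now rescale the lemma and transfer it to the surface. Let $z$ be a coordinate on $X$, centred at a point of $\oM$, whose range contains the closed unit disc. Fix a smooth function $\chi_0$ supported in $\{|z|<1\}$ and equal to $1$ on $\{|z|\le1/2\}$. Write $\|\varphi\|_\sigma=\sup_{|z|<\sigma}|\varphi|$.

\begin{lemma}\label{mass}
Let $c\in\C$, $0<\sigma<1/2$ and $\varepsilon>0$. There is $r_0\in(0,\sigma/6)$ with the following property. If $r<r_0$, if $\mu$ is obstructed at scale $r$, and if $\delta>0$, then there is a function $U$, holomorphic near $X\setminus B_r$, such that $|U|\le\delta$ on $\oM\setminus\{|z|<2r\}$ and
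\[
\Bigl|\int(e^U-1)\varphi\,d\mu-c\,\varphi(0)\Bigr|\le\varepsilon\|\varphi\|_\sigma
\]
for every bounded holomorphic function $\varphi$ on $\{|z|<\sigma\}$.
\end{lemma}

\begin{proof}
If $c=0$ take $U=0$. Otherwise apply Lemma \ref{key} to $\mu/c$ in the coordinate $z/r$, with tolerance $\varepsilon'=\min(1/2,\varepsilon/(4|c|))$ and with a small $\delta'$ in place of $\delta$. Expanding $\varphi$ in its Taylor series, we get
\[
\Bigl|\int(e^u-1)\varphi\,d\mu-c\,\varphi(0)\Bigr|\le|c|\Bigl(\varepsilon'+C\sum_{j\ge1}(3r/\sigma)^j\Bigr)\|\varphi\|_\sigma\le\frac\varepsilon2\|\varphi\|_\sigma
\]
for $r<r_0$, where $r_0$ is independent of $\mu$ and $\delta'$. Put $v=T(u\,\dbar\chi_0)$ and $U=\chi_0u-v$. Then $U$ is holomorphic near $X\setminus B_r$. The function $v$ is holomorphic on $\{|z|<1/2\}$ and is $O(\delta')$ on $\oM\cup\{|z|\le1\}$. On the support of $\mu$,
\[
e^U-1=(e^u-1)e^{-v}+(e^{-v}-1).
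\]
Apply the estimate above to $e^{-v}\varphi$, and take $\delta'$ small in terms of $c,\varepsilon,\delta$ and $\|\mu\|$.
\end{proof}

\section{Extension near the boundary}

\begin{lemma}\label{bdry}
Let $f\in\F$, $p\in bM$ and $f(p)\ne0$. Then $1/f$ extends to a function that is continuous on a neighbourhood of $p$ in $\oM$ and holomorphic on the part of this neighbourhood in $M$.
\end{lemma}

\begin{proof}
Multiplying $f$ by a constant, we may assume that $f(p)=1$. Choose a coordinate $z$ centred at $p$, with range containing the closed unit disc, in which $M$ is given by $\im z>0$ and $g=1/f$ satisfies $|g-1|<1/4$ on $[-1,1]$. Suppose that $g$ has no extension of the stated kind.

Take $m=1$, $b_1=-i/8$ and $\kappa=1/16$, so that $B_r$ misses $\oM$. For every small $r$, the measure $\mu=g\,dx$ on $[-2r,2r]$ is obstructed at scale $r$. Otherwise some holomorphic function $G$ on $\{|z|<r/4\}$ equals $\hat\mu$ on the lower half of this disc. On the upper half, $(\hat\mu(z)-\hat\mu(\bar z))/2\pi i$ is the Poisson integral of $\mu$. So $(\hat\mu-G)/2\pi i$ would be an extension of $g$.

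Let $\rho>0$ be small. The constants in the $O$-terms below do not depend on $\rho$. Apply Lemma \ref{mass} with $c=-\pi\rho$, $\sigma=\rho/2$ and $\varepsilon=\delta=\rho^2$. We obtain $r<\rho/12$ and $U\in A(M)$. Since $(e^U-1)g=O(\rho^2)$ for real $x$ with $2r\le|x|\le1$, there is a smooth function $\Theta$ on the real line, supported in $[-3r,3r]$, such that $\Theta=(e^U-1)g+O(\rho^2)$ on $[-1,1]$. Then
\begin{equation}\label{theta}
\int\Theta\varphi\,dx=-\pi\rho\,\varphi(0)+O(\rho^2)\|\varphi\|_{\rho/2}
\end{equation}
for bounded holomorphic $\varphi$ on $\{|z|<\rho/2\}$. Put
\[
\beta(z)=\frac{z-i\rho}{z+i\rho},\qquad S(z)=\frac1{\pi i}\int\frac{\re(\beta\Theta)(x)}{x-z}\,dx\quad(\im z>0).
\]
The function $S$ is continuous up to the real axis, where $\re S=\re(\beta\Theta)$. Let $|z|\ge\rho$. Apply \eqref{theta} to $\varphi(x)=\beta(x)/(x-z)$ and to $\varphi(x)=\beta(x)/(x-\bar z)$, both of which satisfy $\|\varphi\|_{\rho/2}\le6/\rho$. Since $\beta(0)=-1$, we get
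\[
S(z)=\frac{i\rho}z+O(\rho)\qquad(|z|\ge\rho,\ \im z\ge0).
\]
In particular $S(i\rho)=1+O(\rho)$. The function
\[
Y_0=\frac{S(i\rho)-S}\beta-1
\]
is holomorphic on the upper half-plane and continuous on its closure, and $Y_0=O(\rho)$ for $|z|\ge1/2$. On the real axis
\begin{equation}\label{pos}
\re\bigl(\beta(1+\Theta+Y_0)\bigr)=\re\bigl(\beta\Theta-S+S(i\rho)\bigr)=1+O(\rho).
\end{equation}

Put $Y=\chi_0Y_0-T(Y_0\,\dbar\chi_0)\in A(M)$. Then $Y=Y_0+O(\rho)$ on $\oM\cap\{|z|\le1/2\}$ and $Y=O(\rho)$ on the rest of $\oM$. Consider $\Phi=e^U+Yf$. Off the arc $J=[-1/2,1/2]$ we have $\Phi=1+O(\rho)$. On $J$,
\[
g\Phi=(1+\Theta+Y_0)+(g-1)+O(\rho),
\]
so \eqref{pos} gives $\re(\beta g\Phi)\ge3/4-O(\rho)>0$.

At the ends of $J$ we have $|\beta g-1|<1/2$. So $\beta g$ extends from $J$ to a continuous function $\lambda$ on $bM$ with $|\lambda-1|<1/2$ off $J$. The argument of $\beta$ increases by $2\pi-O(\rho)$ along $J$, and therefore $\W(\lambda)=1$. Since $\re(\lambda\Phi)>0$ on all of $bM$, it follows that $\Phi$ has no zero and $\W(\Phi)=-1$. This contradicts \eqref{E}.
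\end{proof}

The device of adding a holomorphic function to correct a real part, used in \eqref{pos}, also appears in [G4, Lemma 4.1].

\section{Continuation into the interior}

A \emph{branch of $1/f$} is a pair $(\Omega,g)$ with the following properties. The set $\Omega$ is relatively open and nonempty in $\oM$, and each of its components meets $bM$. The map $g\colon\Omega\to\overline\C$ is continuous, and meromorphic on $\Omega\cap M$. On $\Omega\cap bM$ the function $f$ has no zero and $g=1/f$. The poles of $g$ then have no limit point in $\Omega$.

We shall use the following construction twice. Let $E\subset\Omega$ be a compact set, each component of which meets $bM$. Choose a smooth function $\chi$ on $\oM$, with compact support in $\Omega$ and equal to $1$ near $E$, such that all poles of $g$ in its support lie in $E$. Choose a neighbourhood $V$ of $E$ in $\oM$ on which $\chi=1$ and each component of which meets $bM$. Put $L=\oM\setminus V$. The Runge theorem applies to $L$, and both $1-\chi$ and $\dbar\chi$ vanish off $L$.

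Let $k\in A(M)$, and let $k_0$ be meromorphic on $X$ without poles on $bM$. Suppose that $\psi=(k-k_0)g$ has no pole in the support of $\chi$. Then
$Y=T(\psi\,\dbar\chi)-\chi\psi$ belongs to $A(M)$, and on $bM$
\begin{equation}\label{glue}
k+Yf=k_0+(1-\chi)(k-k_0)+f\,T\bigl((k-k_0)g\,\dbar\chi\bigr).
\end{equation}
The right side involves $k$ only through its values on $L$.

\begin{lemma}\label{nozero}
If $f\in\F$ and $(\Omega,g)$ is a branch of $1/f$, then $g$ has no zero.
\end{lemma}

\begin{proof}
Suppose that $g(a)=0$. Then $a\in M$. Join $a$ to $bM$ by a smooth simple arc $E\subset\Omega$ that avoids the poles of $g$ and meets $bM$ only at its end, transversally. Prolong it to a simple arc $E'$ with $E'\cap\oM=E$, ending at a point $a'\notin\oM$.

Let $w$ be a coordinate on a simply connected neighbourhood of $E'$. Off $E'$ there is a single-valued branch $\ell$ of $\log\bigl((w-w(a'))/(w-w(a))\bigr)$. Let $\chi_1$ be a smooth function with compact support in this neighbourhood and equal to $1$ near $E'$. Then $U=\chi_1\ell-T(\ell\,\dbar\chi_1)$ is holomorphic on $X\setminus E'$. The function $k_0=e^U$ extends meromorphically to $X$, with a simple pole at $a$, a simple zero at $a'$, and no other zero or pole. So $\W(k_0)=-1$.

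Choose $\chi$ and $L$ for $E$ as above, and choose $U_\nu\in\cO(X)$ converging to $U$ uniformly on $L$. Since $g(a)=0$, formula \eqref{glue} applies to $k=e^{U_\nu}$, and its right side converges uniformly on $bM$ to $k_0$. Thus $k_0\in\E(f)$, contradicting \eqref{E}.
\end{proof}

This lemma plays the role of the zero-free interpolation in [G4, Lemma 6.1]; compare also [JMW].

\begin{lemma}\label{ext}
Let $f\in\F$, let $(\Omega,g)$ be a branch of $1/f$, and let $p\in M$. Suppose that, in a coordinate $z$ centred at $p$, the set $\Omega$ contains pairwise disjoint open circular sectors $\Sigma_1,\dots,\Sigma_m$ with vertex $p$. Then there is a meromorphic function on a neighbourhood of $p$ that agrees with $g$ on all these sectors near $p$.
\end{lemma}

\begin{proof}
Suppose not. Let $h\in\cO(X)$ have a simple zero at $p$ and no other zero. We shall prove that
\begin{equation}\label{div}
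f/h\in\F .
\end{equation}
This will suffice. Indeed, $(\Omega,hg)$ is a branch of $1/(f/h)$, and it too has no meromorphic extension from the sectors to a neighbourhood of $p$. By induction, $f/h^n\in\F$ for all $n$, which contradicts Lemma \ref{finite}.

Every element of $h^{-1}A(M)$ has the form $c\,\omega_0(\cdot,p)+P$ with $c\in\C$ and $P\in A(M)$. The set $\E(f)$ is invariant under addition of $Pf$. So, by \eqref{E}, statement \eqref{div} follows once we show that
\begin{equation}\label{goal}
1+c\,\omega_0(\cdot,p)f\in\E(f)\qquad\text{for every }c\in\C .
\end{equation}

Rescale $z$ so that the closed unit coordinate disc lies in $M$. Choose $b_i$ with $|b_i|=1/8$ on the bisector of $\Sigma_i$. Choose $\kappa$ so that $\{|z-rb_i|\le r\kappa\}\subset\Sigma_i$ for all small $r$. Fix $c$ and $\varepsilon>0$, put $\sigma=1/4$, and fix a small $r<r_0$, with $r_0$ as in Lemma \ref{mass}. Let $E$ consist of $\overline{B_r}$ together with arcs in $\Omega$ joining each of its $m$ discs to $bM$. Choose $\chi$ and $L$ for this $E$. Define a measure on $\{|z|\le2r\}$ by
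\[
d\mu=\frac1{2\pi i}\,dz\wedge g\,\dbar\chi .
\]
It vanishes near $\overline{B_r}$.

On $\{|z|<2r\}$ we have $\dbar\hat\mu=g\,\dbar\chi$, so $\chi g-\hat\mu$ is meromorphic there. If $\mu$ were not obstructed at scale $r$, one meromorphic function on $\{|z|<r/4\}$ would therefore agree with $g$ near every $rb_i$. It would then agree with $g$ on each connected set $\Sigma_i\cap\{|z|<r/4\}$, contrary to our assumption. So $\mu$ is obstructed. Lemma \ref{mass} gives a function $U$, holomorphic near $L$. Here $\delta$ is at our disposal, and we choose it after $\chi$.

Let $h_0\in\cO(X)$ have as its zeros exactly the poles of $g$ on $E$, with the same multiplicities. Approximating $U/h_0$ on $L$, we find $U_\nu\in h_0\cO(X)$ converging to $U$ uniformly on $L$. Then $(e^{U_\nu}-1)g$ has no pole in the support of $\chi$. Apply \eqref{glue} with $k=e^{U_\nu}$ and $k_0=1$, and pass to the limit. This gives
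\[
1+(1-\chi)(e^U-1)+f\,T\bigl((e^U-1)g\,\dbar\chi\bigr)\in\E(f).
\]
On $bM$ the second term is $O(\delta)$. So is the contribution to $T$ from the complement of $\{|z|\le2r\}$, with a constant depending on $g$ and $\chi$. The remaining contribution to $T$ at a point $w\in bM$ is
\[
\int\bigl(e^{U(\zeta)}-1\bigr)\omega_0(w,\zeta)\,d\mu(\zeta).
\]
By Lemma \ref{mass} this differs from $c\,\omega_0(w,p)$ by at most $\varepsilon\max_{w\in bM}\|\omega_0(w,\cdot)\|_{1/4}$. Since $\varepsilon$ and $\delta$ are arbitrarily small and $\E(f)$ is closed, \eqref{goal} follows.
\end{proof}

\begin{lemma}\label{global}
Let $f\in\F$, $f\not\equiv0$, and let $Z\subset bM$ be the zero set of $f$. Then there is a branch of $1/f$ defined on $\oM\setminus Z$.
\end{lemma}

\begin{proof}
Fix $p_0\in bM\setminus Z$, and let $\Pi$ be the Poisson kernel of $M$ with pole at $p_0$. It is positive and harmonic on $M$ and vanishes on $bM\setminus\{p_0\}$. By the reflection principle there is a coordinate $z$ centred at $p_0$ in which $M$ is given by $\im z>0$ and $\Pi=\im(-1/z)$. By Lemma \ref{bdry}, $1/f$ has a holomorphic extension $g_0$ to a half-disc $D_0=\{|z|<\rho,\ \im z\ge0\}$.

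For $t>0$ put $M_t=\{w\in M:\Pi(w)>t\}$. In the coordinate $z$, the set $M_t\cap D_0$ is an intersection of two discs, so it is connected. By the maximum principle every component of $M_t$ has $p_0$ in its closure. Hence $M_t$ is connected. For large $t$ it is contained in $D_0$.

Let $t_0$ be the infimum of those $t>0$ for which $g_0$ extends meromorphically to $D_0\cup M_t$. These extensions are unique, so they define a function $g$ on $D_0\cup M_{t_0}$, where $M_0=M$. Suppose that $t_0>0$. The pair $(D_0\cup M_{t_0},g)$ is a branch of $1/f$. At a point $p\in M$ with $\Pi(p)=t_0$ there is a coordinate $\zeta$ in which $\Pi=t_0+\re\zeta^m$, so near $p$ the set $M_{t_0}$ consists of $m$ sectors. Lemma \ref{ext} gives a meromorphic germ at $p$ that agrees with $g$ on $M_{t_0}$ near $p$.

Every point of the level set $\{\Pi=t_0\}$ is a limit of points of $M_{t_0}$. By the identity theorem these germs are therefore compatible with one another and, on $D_0$, with $g_0$. They define a section of the sheaf of meromorphic germs over the compact set $\overline{M_{t_0}}\cup\{|z|\le\rho/2,\ \im z\ge0\}$, where at points of $bM$ we use the one-sided germs of $g_0$. This section extends to a neighbourhood in $\oM$, and the neighbourhood contains $M_t$ for some $t<t_0$. The extension agrees with $g_0$ on the connected set $M_t\cap D_0$. This contradicts the definition of $t_0$. Hence $t_0=0$, and $g$ is meromorphic on $M$.

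It remains to check the boundary values at a point $p_1\in bM\setminus Z$, $p_1\ne p_0$. By Lemma \ref{bdry}, $1/f$ has a holomorphic extension $g_1$ to a small coordinate half-disc $D_1$ at $p_1$, taken with its open diameter. Choose an open arc $J_0\subset D_0\cap bM$ containing $p_0$. We may assume that $\overline{D_1}$ misses $J_0$ and that $M\setminus\overline{D_1}$ is connected. The function equal to $g$ on $(M\cup J_0)\setminus\overline{D_1}$ and to $g_1$ on $D_1$ is a branch of $1/f$. Apply Lemma \ref{ext} at the midpoint of the semicircle bounding $D_1$, with one sector on each side of the semicircle. The resulting germ equals $g$ on one sector and $g_1$ on the other. Since $g$ is meromorphic at the midpoint, $g=g_1$ on $D_1\cap M$.
\end{proof}

\section{Proof of Theorem \ref{core}}

Let $f\in\F$. We may assume that $f\not\equiv0$. Let $g$ be the branch of $1/f$ on $\oM\setminus Z$ given by Lemma \ref{global}. By Lemma \ref{nozero}, $F=1/g$ is holomorphic on $M$. It is continuous on $\oM\setminus Z$ and equals $f$ on $bM\setminus Z$. We must show that $F$ tends to zero at each point of $Z$.

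We first show that
\begin{equation}\label{max}
|P(a)F(a)|\le\max_{bM}|Pf|\qquad(a\in M,\ P\in A(M)).
\end{equation}
Suppose that this fails, and put $w=P(a)F(a)$. Then $\phi=1-Pf/w$ has no zero on $bM$ and $\W(\phi)=0$. For $P'\in A(M)$,
\[
1+P'\frac f\phi=\frac{1+(P'-P/w)f}\phi ,
\]
so $f/\phi\in\F$. But $g-P/w$ is a branch of $\phi/f$ and vanishes at $a$. This contradicts Lemma \ref{nozero} and proves \eqref{max}.

Let $p\in Z$. In a coordinate centred at $p$ in which $M$ is the upper half-plane, put
\[
P_s=\frac{\omega_0(\cdot,-is)}{\omega_0(p,-is)}\in A(M)
\]
for small $s>0$. Then $P_s(p)=1$. As $s\to0$, the $P_s$ remain uniformly bounded on $\oM$ and tend to zero uniformly outside any neighbourhood of $p$. Since $f(p)=0$, it follows that $\max_{bM}|P_sf|\to0$. By \eqref{max},
\[
\limsup_{a\to p}|F(a)|\le\max_{bM}|P_sf|
\]
for every small $s$, so $F(a)\to0$ as $a\to p$. Thus $F$, extended by zero on $Z$, belongs to $A(M)$ and equals $f$ on $bM$. This proves Theorem \ref{core}, and with it Theorem \ref{main}. \qed

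\section{Remarks}

Conditions (ii) and (iii) both concern a family $Pf+f_0$, $P\in A(M)$, with two fixed continuous functions. The winding numbers in such a family can be described completely.

\begin{proposition}\label{pair}
Let $f,f_0\in C(bM)$, $f\not\equiv0$. Let $\mathcal N$ be the set of winding numbers of the zero-free functions $Pf+f_0$, $P\in A(M)$, and assume that $\mathcal N$ is not empty. Suppose that
\begin{equation}\label{fact}
f=F\phi,\qquad f_0=G\phi,
\end{equation}
where $\phi\in C(bM)$ has no zero and $F,G\in A(M)$ have no common zero on $\oM$. Then $\mathcal N$ consists of all integers $n\ge\W(\phi)$. If there is no such factorization, then $\mathcal N=\mathbb Z$.
\end{proposition}

\begin{proof}
First we show that $n\in\mathcal N$ implies $n+1\in\mathcal N$. Let $\Phi=Pf+f_0$ have winding number $n$. Choose $p\in bM$ with $f(p)\ne0$, and a coordinate centred at $p$ in which $M$ is the upper half-plane. Put $P_s=2is\,\omega_0(\cdot,-is)\Phi(p)/f(p)$. As $s\to0$, the function $1+P_sf/\Phi$ equals $(z-is)/(z+is)+o(1)$ on a fixed arc about $p$ and $1+o(1)$ on the rest of $bM$, uniformly. So $\W(\Phi+P_sf)=n+1$ for small $s$.

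If $\mathcal N\ne\mathbb Z$, it therefore has a least element, attained at some $\phi_1=P_0f+f_0$. Then $f/\phi_1\in\F$, so $f/\phi_1$ extends to some $F_1\in A(M)$. With $G_1=1-P_0F_1$ we have $f=F_1\phi_1$ and $f_0=G_1\phi_1$, which is a factorization \eqref{fact}.

Conversely, given any factorization \eqref{fact}, the argument principle shows that $\mathcal N$ is bounded below. With the notation just introduced, $\phi_1=k\phi$, where $k=P_0F+G$. Hence $F=kF_1$ and $G=kG_1$. So $k$ has no zero on $\oM$, and $\min\mathcal N=\W(\phi_1)=\W(\phi)$.
\end{proof}

In particular, if a continuous function $f$ has no meromorphic extension, then every integer is the winding number of some $f+Q$ and of some $Pf+1$. The proposition also applies to the family $f+SQ$ of [G4, Proposition 6.3], where $S$ is a polynomial with all its zeros in $\Delta$. It shows that the meromorphic extendibility of $f$, which is a hypothesis there, already follows from the lower bound on the winding numbers.

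Theorem \ref{core} also gives a matrix version of the equivalence of (i) and (ii).

\begin{proposition}
Let $f$ be a continuous $d\times d$ matrix function on $bM$ and let $N\ge0$ be an integer. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\W(\det(f+Q))\ge-N$ for every matrix $Q$ over $A(M)$ for which $f+Q$ is invertible on $bM$.
\item[\rm(b)] $f=FG^{-1}$ for some matrices $F,G$ over $A(M)$, where $\det G$ has no zero on $bM$ and at most $N$ zeros in $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $FG^{-1}+Q=(F+QG)G^{-1}$, (b) implies (a). Assume (a), and choose an invertible $\phi=f+Q_0$ whose determinant has least winding number. For a matrix unit $e_{ij}$ and $P\in A(M)$,
\[
\det(\phi+Pe_{ij})=\bigl(1+P(\phi^{-1})_{ji}\bigr)\det\phi .
\]
So every entry of $\phi^{-1}$ lies in $\F$, and $\phi^{-1}$ extends to a matrix $G$ over $A(M)$. Its determinant has $-\W(\det\phi)\le N$ zeros, and $f=(I-Q_0G)G^{-1}$.
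\end{proof}

We close with a comparison of methods. Raghupathi and Yattselev also use a maximum principle. Following Kirjackis, they apply it on a compact family of multivalent functions and obtain a rigidity theorem for polynomial interpolation. H\"older continuity is needed to pass from winding numbers to that theorem, because it ensures that certain boundary curves have no interior points. Lemma \ref{key} is instead a finite-dimensional statement about an arbitrary measure, and the function with negative winding number is then constructed directly. This is why neither the regularity of $f$ nor the structure of its zero set enters the proof.

\end{document}
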